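# A short proof of Pirashvili's theorem on the PROP for bialgebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pirashvili showed that bialgebras are the algebras over an explicit PROP $Q$ of spans of finite sets with ordered fibres. We give a short proof, valid in every symmetric monoidal category. The PROP $Q$ contains a bialgebra $E$. For any bialgebra $H$, the operations "comultiply, permute, multiply" on the *pair* $(E,H)$ are closed under composition, and they form the graph of the required functor. No Mackey condition or distributive law has to be verified, and the permutation that arises when two such operations are composed never has to be computed.

## 1. The theorem

### Conventions

Let $\mathcal C$ be a symmetric monoidal category. By Mac Lane's coherence theorem [8, Ch. XI], we may suppress the associativity and unit constraints, and the symmetric group $S_N$ acts on $H^{\otimes N}$. We let $\sigma$ move the $e$-th factor to position $\sigma(e)$, and write $\tau$ for the transposition in $S_2$.

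Algebras are associative and unital, and coalgebras are coassociative and counital. Tensor products of algebras carry the factorwise multiplication. A *bialgebra* is an algebra $(H,\mu,\eta)$ with a coalgebra structure $(\Delta,\varepsilon)$ such that $\Delta$ and $\varepsilon$ are algebra morphisms:
$$
\Delta\mu=(\mu\otimes\mu)(1\otimes\tau\otimes1)(\Delta\otimes\Delta),\quad
\Delta\eta=\eta\otimes\eta,\quad
\varepsilon\mu=\varepsilon\otimes\varepsilon,\quad
\varepsilon\eta=1. \tag{1}
$$

A *PROP* is a strict symmetric monoidal category with objects $0,1,2,\dots$ and $n\otimes m=n+m$. Each object $H$ of $\mathcal C$ has a PROP $\operatorname{End}(H)$, whose morphisms $n\to m$ are the maps $H^{\otimes n}\to H^{\otimes m}$.

An *algebra over a PROP* $A$ is a strict symmetric monoidal functor $A\to\mathcal C$. In other words, it is an object $H$ with a map $F\colon A\to\operatorname{End}(H)$ that is the identity on objects and preserves $\circ$, $\otimes$ and permutations. A morphism of $A$-algebras is a map $f\colon H\to H'$ with $f^{\otimes m}F(U)=F'(U)f^{\otimes n}$ for all $U\colon n\to m$. Strong symmetric monoidal functors give an equivalent category, by transport along $F(1)^{\otimes n}\cong F(n)$.

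### The PROP $Q$

A *span* $U\colon n\to m$ consists of:

- a finite set of *edges*, each with a source in $\{1,\dots,n\}$ and a target in $\{1,\dots,m\}$;
- a total order on the edges leaving each source (the *out-orders*);
- a total order on the edges entering each target (the *in-orders*).

Spans are taken up to bijections of edges preserving these data.

The edges of a composite $V\circ U$ are the paths $(u,v)$, where $u\in U$, $v\in V$, and the target of $u$ is the source of $v$. Out-orders compare $u$ first and then $v$. In-orders compare $v$ first and then $u$. Composition is associative, because either bracketing of a triple composite gives the paths of length three, out-ordered lexicographically from the first edge and in-ordered lexicographically from the last.

The tensor product is disjoint union, which commutes with taking paths. A permutation $\sigma$ is the span with one edge $i\to\sigma(i)$ for each $i$. Composing with it just relabels vertices, so permutations supply the identities and a natural symmetry. Thus spans form a PROP $Q$.

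The out-orders of a composite depend only on the out-orders of its factors, and likewise for in-orders. So $Q$ has three quotient PROPs: $Q_1$ forgets the out-orders, $Q_2$ forgets the in-orders, and $Q_0$ forgets both.

These are the PROPs of [9, §5]. The set of paths is the pullback used there, and the lexicographic orders are its ordered unions. In the notation of that paper,
$$
Q=\mathcal Q(\mathcal F(\mathsf{as})),\quad
Q_1=\mathcal Q(\mathcal F(\mathsf{as})_1),\quad
Q_2=\mathcal Q(\mathcal F(\mathsf{as})_2),\quad
Q_0=\mathcal Q(\mathcal F).
$$
Let $\mathbf{Mon}$ and $\mathbf{Abmon}$ be the PROPs of finitely generated free monoids and free commutative monoids, under coproduct.

**Theorem** (Pirashvili [9, Theorem 5.2], for vector spaces). *In any symmetric monoidal category, evaluation at the object $1$ gives the following equivalences of categories.*

(i) *$Q$-algebras are equivalent to bialgebras.*

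(ii) *$Q_1$-algebras are equivalent to cocommutative bialgebras.*

(iii) *$Q_2$-algebras are equivalent to commutative bialgebras.*

(iv) *$Q_0$-algebras are equivalent to commutative and cocommutative bialgebras.*

*Moreover, $Q_1\cong\mathbf{Mon}^{\mathrm{op}}$, $Q_2\cong\mathbf{Mon}$ and $Q_0\cong\mathbf{Abmon}$ as PROPs.*

## 2. Earlier proofs, and what is new

Pirashvili's proof [9] and Lack's proof [7, §§4–5], which covers general $\mathcal C$, have the same three stages. Graves [4] follows them in the involutive case.

1. Identify the category $\mathcal F(\mathsf{as})$ of maps with ordered fibres as the PROP for algebras, and its opposite as the PROP for coalgebras.
2. Show that a $Q$-algebra is an algebra and a coalgebra satisfying one exchange condition for each ordered pullback square. Pirashvili uses Mackey functors on double categories. Lack develops distributive laws between PROPs.
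3. Reduce this infinite family of conditions to (1). In [9] this is Lemma 4.1, whose proof is omitted (see also §5 below).

A second line of work studies the PROP presented by the bialgebra axioms and proves that its morphisms have a *unique* normal form. See Enriquez and Etingof [2] for the linear version, and Becerra [1]. Becerra also identifies this PROP with an explicit model, whose composition law tracks the permutations involved.

**What is new** is a proof that bypasses all three stages and needs neither a presented PROP nor a uniqueness theorem for it. The hard direction has been to show that the evident action of spans on a bialgebra $H$ respects composition. We show that it suffices to know that a composite of two normal forms is *some* normal form. Applied to one bialgebra in $Q\times\mathcal C$, this weak statement identifies the composite automatically. The only computations with orders take place inside $Q$, and they are the ones already required for the easy direction.

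The ingredients have precedents. Lemma 1 is well known, and its proof follows Habiro's factorization argument [5, §3.2], except that we need no explicit exchange formula. Combining existence of normal forms with a concrete model is a standard way to verify presentations; see [5] for commutative Hopf algebras and [3, Proposition 8]. Constructing a homomorphism through its graph is also classical, as in the isomorphism theorem for semisimple Lie algebras [6, §14.2]. The contribution is the resulting proof of Pirashvili's theorem, which to my knowledge has not appeared. No result from these works is assumed below.

## 3. Proof of (i)

For a bialgebra $X$, define iterated products and coproducts by
$$
\mu_0=\eta,\quad \mu_{q+1}=\mu(\mu_q\otimes1),\qquad
\Delta_0=\varepsilon,\quad \Delta_{p+1}=(\Delta_p\otimes1)\Delta .
$$
A *code* $w=(p,\sigma,q)$ of type $n\to m$ consists of sequences $(p_1,\dots,p_n)$ and $(q_1,\dots,q_m)$ of nonnegative integers with the same sum $N$, and a permutation $\sigma\in S_N$. Its value on $X$ is the normal form
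$$
w(X)=(\mu_{q_1}\otimes\dots\otimes\mu_{q_m})\circ\sigma\circ(\Delta_{p_1}\otimes\dots\otimes\Delta_{p_n}).
$$
Each of $\mu,\eta,\Delta,\varepsilon$ is the value of a code that does not depend on $X$.

**Lemma 1.** *For a bialgebra $X$ in any symmetric monoidal category, the maps $w(X)$ include the permutations and are closed under $\otimes$ and $\circ$.*

*Proof.* In $\operatorname{End}(X)$, let $M$ be the set of tensor products of maps $\mu_q$, let $D$ be the set of tensor products of maps $\Delta_p$, and let $P$ be the set of permutations. Juxtaposition denotes the set of all defined composites, so the maps $w(X)$ form the set $MPD$. Each of $M,P,D$ contains the identities and is closed under $\otimes$. Hence the same holds for their products, and only closure under $\circ$ remains.

The general associative law $\mu_r(\mu_{q_1}\otimes\dots\otimes\mu_{q_r})=\mu_{q_1+\dots+q_r}$ gives $MM\subseteq M$. Naturality of the symmetry gives $PM\subseteq MP$. So $MP$ is closed under composition. Dually, so is $PD$.

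The map $\Delta_p\colon X\to X^{\otimes p}$ is an algebra morphism, since it is built from the algebra morphisms $\Delta,\varepsilon,1$ by $\circ$ and $\otimes$. Therefore
$$
\Delta_p\,\mu_q=\mu'_q\circ\Delta_p^{\otimes q},
$$
where $\mu'_q$ is the $q$-fold product of the algebra $X^{\otimes p}$. This product is built from $\mu$, $\eta$ and permutations, so it lies in $MP$. Every element of $DM$ is a tensor product of maps $\Delta_p\mu_q$, so $DM\subseteq MPD$. Consequently
$$
MP\,(DM)\,PD\ \subseteq\ (MP\,M)(PD\,PD)\ \subseteq\ MP\,PD\ =\ MPD. \qquad\square
$$

**Lemma 2.** *The object $1$ of $Q$ has a bialgebra structure $E$ such that every span is $w(E)$ for exactly one code $w$.*

*Proof.* Let $K_{n,m}\colon n\to m$ have one edge from each source to each target, with the edges at every vertex ordered by their other endpoints. Put
$$
\mu=K_{2,1},\qquad \eta=K_{0,1},\qquad \Delta=K_{1,2},\qquad \varepsilon=K_{1,0}.
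$$
The composite $K_{r,1}(K_{q_1,1}\otimes\dots\otimes K_{q_r,1})$ has one path from each source. These paths are in-ordered by block and then within each block, so the composite is $K_{q_1+\dots+q_r,1}$. As $K_{1,1}$ is the identity, this gives the algebra axioms and $\mu_q=K_{q,1}$. Reversing edges gives the coalgebra axioms and $\Delta_p=K_{1,p}$.

On either side of the first equation in (1), there is exactly one path from source $i$ to target $j$. It is the $j$-th path leaving $i$ and the $i$-th path entering $j$. So both sides are $K_{2,2}$. The other three equations hold because a span from or to $0$ has no edges. Thus $E$ is a bialgebra.

Given $w=(p,\sigma,q)$, cut $\{1,\dots,N\}$ into consecutive blocks of sizes $p_i$, and also into consecutive blocks of sizes $q_j$. The span $w(E)$ has one edge for each $e\in\{1,\dots,N\}$. Its source is the index of the $p$-block containing $e$, and its target is the index of the $q$-block containing $\sigma(e)$. Out-orders compare the numbers $e$, and in-orders compare the numbers $\sigma(e)$.

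Every span has exactly one such description. Indeed, $p$ and $q$ must count the edges at each vertex. The number $e$ must be the position of an edge when the edges are listed by source and then by out-order. Finally, $\sigma(e)$ must be its position when they are listed by target and then by in-order. These choices do give the span. $\square$

**Proof of (i).** Let $H$ be a bialgebra in $\mathcal C$. Then $(E,H)$ is a bialgebra in $Q\times\mathcal C$, where all structure is componentwise. By Lemma 1, applied to $X=(E,H)$, the set
$$
\Gamma=\{\,(w(E),\,w(H)) : w\text{ a code}\,\}
$$
contains the pairs $(\sigma,\sigma)$ and is closed under $\circ$ and $\otimes$. By Lemma 2, $\Gamma$ is the graph of a function $F_H$ on the morphisms of $Q$. The closure properties of $\Gamma$ say exactly that $F_H$ preserves permutations, $\circ$ and $\otimes$. So $F_H$ is a $Q$-algebra, and it sends the structure maps of $E$ to those of $H$.

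Conversely, any $Q$-algebra $F$ sends $E$ to a bialgebra $H$. It then sends $w(E)$ to $w(H)$, so $F=F_H$. The two constructions are therefore mutually inverse.

Finally, a map $H\to H'$ commutes with the four structure maps if and only if it commutes with the values of all codes. So the two categories also have the same morphisms. $\square$

## 4. Proof of the remaining assertions

**Parts (ii)–(iv).** A $Q_1$-algebra is a $Q$-algebra $F_H$ whose values do not depend on out-orders. Changing the out-orders of a span replaces $\sigma$ in its code by $\sigma\circ(\pi_1\otimes\dots\otimes\pi_n)$, with $\pi_i\in S_{p_i}$.

Suppose $H$ is cocommutative. By coassociativity, $\pi\Delta_p=\Delta_p$ for every adjacent transposition $\pi$, and hence for every $\pi\in S_p$. So $F_H$ does not depend on out-orders. Conversely, the spans $K_{1,2}$ and $\tau K_{1,2}$ differ only in their out-order, so such independence forces $\Delta=\tau\Delta$. This proves (ii).

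Dually, $F_H$ is independent of in-orders exactly when $H$ is commutative. This proves (iii), and the two statements together prove (iv).

**The three isomorphisms.** A morphism $n\to m$ of $Q_2$ amounts to $n$ words in letters $x_1,\dots,x_m$: the $i$-th word lists, in out-order, the targets of the edges leaving $i$. This is the same as a homomorphism from the free monoid on $n$ letters to the free monoid on $m$ letters. Listing paths $(u,v)$ by $u$ and then by $v$ is substitution of words. Disjoint union is the free product, and permutations permute the generators. Hence $Q_2\cong\mathbf{Mon}$.

Reversing edges exchanges the two kinds of order and reverses composition. Hence $Q_1\cong Q_2^{\mathrm{op}}\cong\mathbf{Mon}^{\mathrm{op}}$. Forgetting the remaining orders in $Q_2$ turns words into commutative words, so $Q_0\cong\mathbf{Abmon}$. The theorem is proved. $\square$

## 5. Remarks

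These remarks are not used in the proof.

**Uniqueness of normal forms.** Since $\mathcal C$ is arbitrary, §3 shows that $(Q,E)$ has the universal property of the PROP presented by the bialgebra axioms. Lemma 2 therefore gives the unique normal form theorem of [1] as a consequence.

**Adams operations.** Put $\Psi^{(n,\sigma)}=\mu_n\sigma\Delta_n$. In $Q$, the edges of $\Psi^{(n,\sigma)}\Psi^{(m,\rho)}$ are the pairs $(a,b)$ with $1\le a\le m$ and $1\le b\le n$. The pair $(a,b)$ has position $(a-1)n+b$ in the out-order and position $\rho(a)+m(\sigma(b)-1)$ in the in-order. Hence, in every bialgebra,
$$
\Psi^{(n,\sigma)}\Psi^{(m,\rho)}=\Psi^{(nm,\Phi)},\qquad
\Phi\big((a-1)n+b\big)=\rho(a)+m\big(\sigma(b)-1\big).
$$
This is the composition law of [9, Proposition 5.3].

**The reduction we avoided.** Lemma 4.1 in the arXiv text of [9] reduces the exchange conditions to certain squares of surjections, together with a condition on injections that amounts here to $\varepsilon\eta=1$. This list is incomplete.

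Over a field $k$ of characteristic $2$, take the algebra $k^3$ with its orthogonal idempotents $e_1,e_2,e_3$, and set $\Delta e_i=e_i\otimes e_i$ and $\varepsilon e_i=1$. Then $\varepsilon\eta=3=1$. For $p,q\ge1$, both sides of $\Delta_p\mu_q=\mu_q'\Delta_p^{\otimes q}$ send $e_i^{\otimes q}$ to $e_i^{\otimes p}$ and all other basis tensors to $0$. Taking tensor products, every square of surjections satisfies its exchange condition. Yet $\Delta(1)\ne1\otimes1$.

So the squares expressing the second and third equations of (1) must be added, as they are in [4]. The theorem itself is unaffected.
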